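\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\N}{\mathbf N}
\newcommand{\I}{\mathbf I}
\newcommand{\Yh}{\widehat{\mathbf Y}_R}
\newcommand{\Yb}{\bar{\mathbf Y}}
\newcommand{\sr}{s^{\mathrm r}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{A Short Proof of the Constant Gap for\\
MIMO Relaying with Correlated Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers a multiple-input multiple-output (MIMO) Gaussian relay
channel with a digital relaying link, in which common interference correlates
the noises at the relay and at the destination. Ayoughi and Yu showed that
compress-and-forward comes within $\min(r,s)$ bits of the capacity, where $r$
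and $s$ count the relay and source antennas. We give a proof of this theorem
that takes a few lines. If the inverse of the quantization noise covariance is
the difference of two inverse conditional covariances, then the compression
rate equals exactly the information that the relay can add. Scaling this one
matrix to fit the link leaves a single determinant to bound. The proof needs no
simultaneous diagonalization, no second form of the compress-and-forward rate,
and no balancing of competing gaps. We also give a short proof, free of
perturbation series, of their count of asymptotically deterministic components,
and deduce their slope and optimal degrees-of-freedom results.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ receiver} at the edge of a cell hears much the same
interference as a relay standing next to it. A description of the relay's
observation therefore helps the receiver twice: it carries part of the intended
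signal, and it allows part of the interference to be removed. How much of this
benefit survives a relaying link of finite capacity depends on how the relay
quantizes.

Ayoughi and Yu \cite{AY} study this question for the multiple-input
multiple-output (MIMO) Gaussian relay channel with correlated noise. Their
capacity theorem states that optimized Gaussian compress-and-forward loses at
most $\min(r,s)$ bits, where $r$ and $s$ are the numbers of relay and source
antennas. The goal of this paper is to prove that theorem as directly as
possible. The idea is to have the relay describe its observation just finely
enough that the description is as informative about that observation as the
channel input would be.

\subsection{Main Results}

Let $A$ be the covariance of the relay's observation given the destination's
observation, and let $B$ be its covariance given the input as well. This paper
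makes the following contributions:

\begin{itemize}
\item We prove the capacity theorem \cite[Theorem 7]{AY}, with the same
constant and for all channel matrices, by taking the inverse quantization noise
covariance to be a multiple of $B^{-1}-A^{-1}$ (Theorem~\ref{thm:gap}). The
proof consists of one matrix identity and one determinant bound.

\item We prove the other principal result of \cite{AY}, which counts the
eigenvalues of $B^{-1}A$ that diverge as the noise vanishes
\cite[Theorem 3]{AY}, by comparing $A$ and $B$ with two nested projections
(Theorem~\ref{thm:det}). The comparison also gives the order of every
eigenvalue.

\item We deduce that the slope of the achievable rate tends to $1$ on these
components, and we obtain the optimal gain in degrees of freedom (DoF)
\cite[Theorems 5 and 6]{AY} without constructing a zero-forcing combiner.
\end{itemize}

These results are due to \cite{AY}; the contribution here lies in the proofs.
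No lemma of \cite{AY} is assumed. The only coding theorems used are the cut-set
and compress-and-forward bounds of \cite{CEG}.

\subsection{Related Works}

For single-antenna relays, a constant gap for compress-and-forward is shown in
\cite{CCL} with independent noises and in \cite{LZY} with correlated noises.
For MIMO relays with independent noises, \cite{JK} obtains the gap $\min(r,s)$
for partial decode-and-forward and a larger gap for compress-and-forward. The
compress-and-forward arguments of \cite{LZY,JK,AY} all pass to a second form of
the achievable rate, a minimum of two terms \cite[Theorem 16.4]{EGK}, and
compare each term with one cut. To reach $\min(r,s)$, the proof in \cite{AY}
diagonalizes $A$ and $B$ simultaneously, equates the two gaps in each
coordinate, and counts the coordinates that contribute. It then uses the
equivalence of the two forms to return to the constrained rate.

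The closest earlier constructions are the following. The matrix
$B^{-1}-A^{-1}$ is the quantizer of \cite[Appendix E]{AY}, written without
coordinates. Scaling a quantizer to meet the link constraint is an idea used in
\cite{YZY}, where the quantization noise is proportional to the background
noise and small and large link capacities are treated separately. A difference
of inverse covariances is also the usual test channel for Gaussian Wyner-Ziv
coding under a covariance constraint; see, e.g., \cite{Zahedi}. What this paper
adds is the observation that the compression rate of $B^{-1}-A^{-1}$ is
\emph{exactly} the link capacity at which the two cuts cross. One estimate then
serves for both cuts and for every link capacity.

The optimal quantizer for a fixed Gaussian input is a reverse water-filling
solution \cite{TC,AY}. The capacity proof below does not use it. It enters only
in the statement about the slope, and we rederive it in the Appendix using a
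change of variable from \cite{ZXYC}. The notion of determinism behind the
eigenvalue count comes from \cite{CK}. The count itself is obtained in
\cite{AY} through power series for the eigenvalues and three separate
inequalities for eigenvalues of matrix products.

\subsection{Notation}

Random vectors are set in bold. We write $S_{\mathbf U}$ for a covariance and
$S_{\mathbf U\mid\mathbf V}$ for a conditional covariance. The symbols
$M^\dagger$, $|M|$, and $\I$ denote conjugate transpose, determinant, and an
identity matrix, and $\preceq$ is the positive semidefinite order. For matrices
or scalars that depend on the noise level $\sigma$, the relation $M\asymp M'$
means $c^{-1}M'\preceq M\preceq cM'$ for some $c>0$ and all
$\sigma\in(0,1]$. Logarithms are binary, and $x^+=\max(x,0)$.

\subsection{Organization of the Paper}

Section~\ref{sec:model} sets up the channel and the rate expressions.
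Section~\ref{sec:gap} proves the capacity theorem. Section~\ref{sec:det} treats
the deterministic components, the slope, and the DoF, and
Section~\ref{sec:con} concludes.

\section{MIMO Relay Channel with Correlated Noise}
\label{sec:model}

\subsection{System Model}

The source, relay, destination, and interferers have $s$, $r$, $d$, and $t$
antennas. The relay and the destination observe
\begin{align}
\Y_R&=H_{SR}\X+H_{TR}\X_T+\N_1,\\
\Y_D&=H_{SD}\X+H_{TD}\X_T+\N_2.
\end{align}
The interference is $\X_T\sim\mathcal{CN}(\mathbf 0,S_{\X_T})$, and the entries
of $\N_1$ and $\N_2$ are i.i.d. $\mathcal{CN}(0,\sigma^2)$ with $\sigma>0$. The
vectors $\X,\X_T,\N_1,\N_2$ are independent, and the input satisfies
$\mathbb E(\X^\dagger\X)\le P$ with $P>0$. The relay reaches the destination
over a noiseless link of $C_0$ bits per channel use. All nodes know the channel
matrices. The capacity is denoted by $C$.

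\subsection{Capacity Upper and Lower Bounds}

The cut-set bound \cite[Theorem 4]{CEG} gives
\begin{equation}
C\le\max_{\mathrm{tr}(S_{\X})\le P}
\min\{I(\X;\Y_R,\Y_D),\ I(\X;\Y_D)+C_0\}.
\label{eq:cut}
\end{equation}
Here and below $\X\sim\mathcal{CN}(\mathbf 0,S_{\X})$, since a Gaussian input
maximizes both mutual informations for given second moments. Let $S_{\X}^*$ be
a maximizer in \eqref{eq:cut}.

Compress-and-forward \cite[Theorem 6]{CEG} achieves the rate
$f_o=I(\X;\Yh,\Y_D)$ for every test channel from $\Y_R$ to $\Yh$ whose
compression rate $f_c=I(\Y_R;\Yh\mid\Y_D)$ is at most $C_0$.

\subsection{Problem Formulation}

We parametrize the Gaussian test channels by a matrix $W\succeq0$:
\begin{equation}
\Yh=W^{1/2}\Y_R+\mathbf Q,\qquad
\mathbf Q\sim\mathcal{CN}(\mathbf 0,\I),
\end{equation}
with $\mathbf Q$ independent of the other variables. This is equivalent to
adding quantization noise of covariance $W^{-1}$ to $\Y_R$. A singular $W$
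corresponds to infinite quantization noise in some directions, which \cite{AY}
allows as well. Let $\bar R_{CF}(C_0)$ be the supremum of $f_o$ over $W$
subject to $f_c\le C_0$ for a fixed $S_{\X}$. Let $R_{CF}(C_0)$ be the supremum
when $S_{\X}$ is also optimized.

Fix $S_{\X}$, and define $\sr=\rank(S_{\X})$,
\begin{equation}
A=S_{\Y_R\mid\Y_D},\qquad B=S_{\Y_R\mid\Y_D,\X}.
\end{equation}
Linear regression gives $\Y_R=G\X+G'\Y_D+\mathbf Z$, where $\mathbf Z$ has
covariance $B$ and is independent of $(\X,\Y_D)$. Thus
$A=B+GS_{\X\mid\Y_D}G^\dagger$, with $S_{\X\mid\Y_D}\preceq S_{\X}$. Also
$B\succeq\sigma^2\I$, because $\N_1$ is independent of $(\X,\X_T,\N_2)$. Hence
\begin{equation}
0\prec B\preceq A,\qquad \rank(A-B)\le\min(r,\sr).
\label{eq:AB}
\end{equation}
Writing each mutual information as a difference of Gaussian entropies, we have
\begin{align}
J&\triangleq I(\X;\Y_R\mid\Y_D)=\log|B^{-1}A|,\label{eq:J}\\
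f_c(W)&=\log|\I+WA|,\label{eq:fc}\\
f_o(W)&=I(\X;\Y_D)+f_c(W)-\log|\I+WB|.\label{eq:fo}
\end{align}
By the chain rule, the minimum in \eqref{eq:cut} equals
$I(\X;\Y_D)+\min(J,C_0)$. It therefore suffices to find a $W$ for which
$f_c(W)=\min(J,C_0)$ and the last term of \eqref{eq:fo} is small.

\section{Capacity to Within a Constant Gap}
\label{sec:gap}

\subsection{Matching the Compression Rate to the Cut-Set Bound}

\begin{theorem}
\label{thm:gap}
For all channel matrices, every $C_0\in[0,\infty]$, and every $S_{\X}$,
\begin{equation}
\bar R_{CF}(C_0)\ge I(\X;\Y_D)+\min(J,C_0)-\min(r,\sr).
\label{eq:gap}
\end{equation}
In particular, compress-and-forward with input covariance $S_{\X}^*$ and
optimized Gaussian quantization achieves at least $C-\min(r,s)$.
\end{theorem}

\begin{IEEEproof}
For $\theta\in[0,1]$, let
\begin{equation}
W_\theta=\theta\,(B^{-1}-A^{-1}),
\end{equation}
which is positive semidefinite by \eqref{eq:AB}. Since $W_0=0$ and
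\begin{equation}
\I+W_1A=B^{-1}A,
\label{eq:key}
\end{equation}
we have $f_c(W_0)=0$ and $f_c(W_1)=J$. By continuity, some $\theta$ gives
$f_c(W_\theta)=\min(J,C_0)$, and this $W_\theta$ is feasible.

The matrix $W_\theta B=\theta A^{-1}(A-B)$ is similar to
$\theta A^{-1/2}(A-B)A^{-1/2}$. By \eqref{eq:AB}, its eigenvalues lie in
$[0,1]$ and at most $\min(r,\sr)$ of them are nonzero. So
$\log|\I+W_\theta B|\le\min(r,\sr)$, and \eqref{eq:fo} gives \eqref{eq:gap}.
Taking $S_{\X}=S_{\X}^*$ and using \eqref{eq:cut} gives the last claim.
\end{IEEEproof}

\subsection{Interpreting the Quantizer}

Once it has $\Yh$, the destination's uncertainty about $\Y_R$ has covariance
$(A^{-1}+W)^{-1}$. For $W=W_1$ this covariance is $B$, the same as if the
destination had been told $\X$. The description and the input thus reveal the
same amount about $\Y_R$, which is the meaning of \eqref{eq:key}.

In coordinates where $B=\I$ and $A=\diag(\lambda_i)$, the quantization noise
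variances of $W_1$ are $\lambda_i/(\lambda_i-1)$. These are the values that
\cite{AY} finds by balancing its two gaps. The proof above never needs these
coordinates, because $B^{-1}-A^{-1}$ already has the required rank.

\subsection{Iterative Optimization}

Theorem 7 of \cite{AY} is phrased in terms of Algorithm 1 of that paper. For a
fixed $\mu\in(0,1)$, the algorithm maximizes
$\mathcal L=f_o-\mu(f_c-C_0)$ alternately over the quantizer and over $S_{\X}$,
beginning with the quantizer. An outer loop adjusts $\mu$ until $f_c=C_0$. The
proof in \cite{AY} initializes at $S_{\X}^*$ and bounds the rate of the optimal
quantizer for this input, which is precisely the last claim of
Theorem~\ref{thm:gap}. The guarantee also survives further iterations.

\begin{corollary}
If the alternating maximization is started from $S_{\X}^*$ and ends at a point
with $f_c=C_0$, then $f_o\ge C-\min(r,s)$ at that point.
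\end{corollary}

\begin{IEEEproof}
At the input $S_{\X}^*$, the feasible quantizer $W_\theta$ of
Theorem~\ref{thm:gap} has $\mathcal L\ge f_o\ge C-\min(r,s)$. The first
maximization does at least as well, and no later step decreases $\mathcal L$.
At the final point, $\mathcal L=f_o$.
\end{IEEEproof}

The same argument covers time-sharing among such runs with a common $\mu$ and
average compression rate $C_0$.

Some condition on the starting point is necessary. Take $t=0$, $H_{SD}=0$, and
$H_{SR}=\diag(1,g)$. At $S_{\X}=\diag(P,0)$, the best quantizer discards the
second relay antenna, so this input is a fixed point for every $\mu$. Its rate
is at most $\log(1+P/\sigma^2)$, whereas $C\to\infty$ as $g,C_0\to\infty$.

\section{Asymptotically Deterministic Components and DoF Improvement}
\label{sec:det}

We now let $\rho=1/\sigma^2\to\infty$. As in \cite{AY}, this section assumes
that $S_{\X_T}\succ0$ and that the channel entries are drawn independently from
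a continuous distribution. Let $\lambda_1\ge\dots\ge\lambda_r\ge1$ be the
eigenvalues of $B^{-1}A$. The $i$th component is called \emph{asymptotically
deterministic} if $\lambda_i\to\infty$.

\subsection{Counting the Components}

Let $\Yb_R=\Y_R-\N_1$ and $\Yb_D=\Y_D-\N_2$ be the noiseless observations, and
set $\bar A=S_{\Yb_R\mid\Yb_D}$ and $\bar B=S_{\Yb_R\mid\Yb_D,\X}$.

\begin{theorem}
\label{thm:det}
Fix $S_{\X}$, depending neither on $\sigma$ nor on the channel. Almost surely,
\begin{align}
r'&\triangleq\rank(\bar A)=\min\big(r,(\sr+t-d)^+\big),\label{eq:r1}\\
r''&\triangleq\rank(\bar B)=\min\big(r,(t-d)^+\big).\label{eq:r2}
\end{align}
Moreover, $\lambda_i\asymp\rho$ for $i\le k$ and $\lambda_i\asymp1$ for $i>k$,
where
\begin{equation}
k\triangleq r'-r''=\min\big(r,\sr,(r+d-t)^+,(\sr+t-d)^+\big).
\label{eq:k}
\end{equation}
Hence exactly $k$ components are asymptotically deterministic.
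\end{theorem}

\begin{IEEEproof}
Write $\Yb_R=F\Yb_D+\mathbf E$, where $\mathbf E$ has covariance $\bar A$ and
is independent of $\Yb_D$. The matrix $F$ does not depend on $\sigma$.
Revealing $\N_2$ can only reduce the error in estimating $\Y_R$ from $\Y_D$,
while the particular estimate $F\Y_D$ has error $\mathbf E+\N_1-F\N_2$.
Therefore
\begin{equation}
\bar A+\sigma^2\I\preceq A\preceq\bar A+\sigma^2(\I+FF^\dagger).
\end{equation}
Conditioning on $\X$ has the same effect as setting $S_{\X}=0$, so bounds of
the same form hold for $B$. If $\Pi'$ and $\Pi''$ are the orthogonal
projections onto the ranges of $\bar A$ and $\bar B$, it follows that
\begin{equation}
A\asymp\Pi'+\sigma^2\I,\qquad B\asymp\Pi''+\sigma^2\I.
\label{eq:proj}
\end{equation}
The two ranges are nested, since $\bar B\preceq\bar A$. Thus
$(\Pi''+\sigma^2\I)^{-1}(\Pi'+\sigma^2\I)$ has the eigenvalue $1+\rho$ with
multiplicity $r'-r''$, and its other eigenvalues are $1$. By the
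Courant-Fischer formula \cite{HJ},
\begin{equation}
\lambda_i=\max_{\dim\mathcal U=i}\ \min_{0\ne u\in\mathcal U}
\frac{u^\dagger Au}{u^\dagger Bu},
\end{equation}
the replacement \eqref{eq:proj} changes each $\lambda_i$ by a bounded factor.
This proves the claimed orders.

It remains to compute the ranks. The rank of a covariance matrix is the
dimension of the span of the corresponding random variables. The entries of
$\mathbf E$ span the orthogonal complement of the span of $\Yb_D$ within that
of $(\Yb_R,\Yb_D)$. Now $(\X,\X_T)$ spans $n=\sr+t$ dimensions. Almost surely,
$(\Yb_R,\Yb_D)$ then spans $\min(r+d,n)$ dimensions and $\Yb_D$ spans
$\min(d,n)$, because in each case a minor of that order is a nonzero polynomial
in the channel entries. Subtracting gives \eqref{eq:r1}, and setting $S_{\X}=0$
gives \eqref{eq:r2}. Finally, $r'-r''$ is the length of
$[0,r]\cap[t-d,\,t-d+\sr]$, which is \eqref{eq:k}.
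\end{IEEEproof}

\subsection{Slope of the Achievable Rate}

The eigenvalues determine the slope of $\bar R_{CF}$ through reverse
water-filling \cite{TC,AY}. At water level $\mu$, a component with
$\lambda_i>1$ receives
\begin{equation}
c_i(\mu)=\Big[\log(\lambda_i-1)-\log\frac{\mu}{1-\mu}\Big]^+
\end{equation}
bits, and a component with $\lambda_i=1$ receives none. Let
$\phi(\mu)=\sum_ic_i(\mu)$. For $\lambda_i>1$, the $i$th component starts to
receive bits at the link capacity $\bar C_{0,i}=\phi(1-1/\lambda_i)$. Note that
$\bar C_{0,1}=0$, where slopes are understood to be one-sided.

\begin{lemma}
\label{lem:slope}
If $\lambda_i>1$, the slope of $\bar R_{CF}$ at $\bar C_{0,i}$ is
$1-1/\lambda_i$. If $\lambda_1=1$, then $\bar R_{CF}$ is constant.
\end{lemma}

\begin{IEEEproof}
See the Appendix.
\end{IEEEproof}

Combining this lemma with Theorem~\ref{thm:det} gives the following at once.

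\begin{corollary}
Almost surely, the slope at $\bar C_{0,i}$ tends to $1$ for $i=1,\dots,k$. For
$S_{\X}\ne0$, the slope at $C_0=0$ tends to $1$ if and only if $r+d>t$ and
$d<\sr+t$.
\end{corollary}

\subsection{DoF Improvement}

Let $DoF_D$ and $DoF_R$ be the limits of $R_{CF}(0)/\log\rho$ and
$R_{CF}(\infty)/\log\rho$. For a link with $C_0/\log\rho\to\alpha$, let
$\Delta DoF$ be the limit of $(R_{CF}(C_0)-R_{CF}(0))/\log\rho$.

\begin{corollary}
Let $k$ be given by \eqref{eq:k} with $\sr=s$. Almost surely,
$DoF_D=\min(s,(d-t)^+)$ and
\begin{equation}
DoF_R-DoF_D=k,\qquad \Delta DoF=\min(k,\alpha).
\end{equation}
No other relaying scheme achieves a higher DoF.
\end{corollary}

\begin{IEEEproof}
Evaluate $R=I(\X;\Y_D)+\min(J,C_0)$ at the white input $S_{\X}=(P/s)\I$. Every
admissible covariance is at most $P\I$, and multiplying $S_{\X}$ by $s$ raises
either mutual information in \eqref{eq:cut} by at most $s\log s$. With
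Theorem~\ref{thm:gap}, this gives, for every $C_0$,
\begin{equation}
R-\min(r,s)\le R_{CF}(C_0)\le C\le R+s\log s.
\end{equation}
By Theorem~\ref{thm:det}, $J=\sum_i\log\lambda_i=k\log\rho+O(1)$. Further,
\begin{align}
I(\X;\Y_D)&=\log\frac{|S_{\Yb_D}+\sigma^2\I|}{|S_{\Yb_D\mid\X}+\sigma^2\I|}
\nonumber\\
&=\big(\min(d,s+t)-\min(d,t)\big)\log\rho+O(1).
\end{align}
Dividing by $\log\rho$ proves all the claims.
\end{IEEEproof}

\section{Conclusion}
\label{sec:con}

This paper shows that the constant gap of MIMO compress-and-forward with
correlated noise follows from the identity $\I+(B^{-1}-A^{-1})A=B^{-1}A$. The
identity lets the relay spend exactly the rate that the cut-set bound credits
to it, and at most one bit of that rate is lost in each of at most $\min(r,s)$
dimensions. At low noise, the same matrices $A$ and $B$ behave like two nested
projections. The difference of their ranks is both the number of asymptotically
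deterministic components and the largest DoF gain that relaying can provide.

\appendix[Proof of Lemma \ref{lem:slope}]

If $\lambda_1=1$, then $A=B$ and $f_o=I(\X;\Y_D)$ by \eqref{eq:fo}. Assume
$\lambda_1>1$. Let $\gamma_i=\lambda_i-1$ and $\Gamma=\diag(\gamma_i)$, and
choose a unitary $U$ with $B^{-1/2}AB^{-1/2}=U(\I+\Gamma)U^\dagger$. Put
$V=U^\dagger B^{1/2}WB^{1/2}U$ and, following \cite{ZXYC},
$\Omega=\I-(\I+V)^{-1}$. As $W$ varies, $\Omega$ ranges over all matrices with
$0\preceq\Omega\prec\I$. We have $|\I+WB|=|\I+V|=|\I-\Omega|^{-1}$ and
\begin{equation}
|\I+WA|=|\I+V+V\Gamma|=|\I+V|\,|\I+\Omega\Gamma|.
\end{equation}
For $\mu\in(0,1)$, equations \eqref{eq:fc} and \eqref{eq:fo} therefore give
\begin{multline}
f_o-\mu f_c=I(\X;\Y_D)+\mu\log|\I-\Omega|\\
+(1-\mu)\log|\I+\Gamma^{1/2}\Omega\Gamma^{1/2}|.
\end{multline}
By Hadamard's inequality, deleting the off-diagonal entries of $\Omega$
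decreases neither determinant. So we may take $\Omega=\diag(\omega_i)$ and
maximize each concave function
$\mu\log(1-\omega_i)+(1-\mu)\log(1+\gamma_i\omega_i)$ over $[0,1)$. The
maximizer is $\omega_i=(1-\mu-\mu/\gamma_i)^+$, or $\omega_i=0$ if
$\gamma_i=0$. The corresponding quantizer has
\begin{equation}
f_c=\sum_i\log\frac{1+\gamma_i\omega_i}{1-\omega_i}=\phi(\mu).
\end{equation}

The function $\phi$ is a continuous, strictly decreasing bijection from
$(0,1-1/\lambda_1]$ onto $[0,\infty)$. Let $\mu(C_0)$ be its inverse, which is
also continuous. The quantizer found for $\mu=\mu(C_0)$ maximizes
$f_o-\mu f_c$ and has $f_c=C_0$, so it attains $\bar R_{CF}(C_0)$. Comparing it
with any quantizer that is feasible for a link capacity $C_0'$ yields
\begin{equation}
\bar R_{CF}(C_0')-\bar R_{CF}(C_0)\le\mu(C_0)\,(C_0'-C_0).
\end{equation}
Exchanging $C_0$ and $C_0'$ shows that the difference quotient of $\bar R_{CF}$
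lies between $\mu(C_0)$ and $\mu(C_0')$. Hence the slope at $C_0$ is
$\mu(C_0)$, which equals $1-1/\lambda_i$ at $C_0=\bar C_{0,i}$.
\hfill\IEEEQED

\end{document}
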